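\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear]{natbib}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Example}{Example}
\DeclareMathOperator{\logit}{logit}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\cx}{\le_{\mathrm{cx}}}

\title{Sharp bounds for principal stratification with a continuous longitudinal intermediate outcome: Cohort stepped wedge trials without a copula or a structural model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang, Daniels and Li identified principal causal effects (PCEs) with a continuous intermediate outcome in stepped wedge trials by assuming a copula for the potential intermediate outcomes and a linear marginal structural model for the final outcome. We remove both assumptions and determine the sharp bounds for every stratum defined by an interval of changes in the intermediate outcome. The same formulas cover no outcome restriction, principal ignorability, and bounded departures from it. For associative effects the bounds are always available in a closed form that extends the Makarov bounds. For dissociative effects we give an exact variational formula, a closed form under a checkable condition, and an example showing that no closed form of the same type holds in general. When the copula is retained and the outcome is binary, the linear structural model is extremal for associative effects among all models with bounded slopes. For dissociative effects it can show no sensitivity at all while the sharp set is $[-1,1]$.
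\end{abstract}

\section{Introduction and literature review}\label{sec:intro}

Trials often measure a variable that responds to treatment before the primary outcome does. Principal stratification \citep{FR02} compares outcomes within groups defined by the potential values of this intermediate variable. Membership of these groups is never observed, so a principal causal effect (PCE) must be either bounded or identified by assumptions that link the treatment arms.

For a binary intermediate variable, both routes are well developed. Trimming arguments give worst-case bounds \citep{HM95,ZR03,Lee09}, and principal ignorability is a common route to point identification \citep{DL17}. Recently, \citet{CHL26} obtained sharp bounds under limited departures from principal ignorability, and \citet{Oh26} obtained sharp bounds for two treatment periods with a specified association between the potential responses. These results use the fact that each observed cell mixes finitely many strata.

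For a continuous intermediate variable, existing analyses model the joint law of its potential values. \citet{Kim19} used a Gaussian copula with a homogeneity assumption. \citet{LJD23} and \citet{ZY24} combined a copula with principal ignorability. \citet{WA24} derived partial identification regions when principal ignorability fails, starting from Gaussian linear models and extending to more flexible Bayesian models. \citet{YDL24} treated closed-cohort stepped wedge cluster randomized trials (SW-CRTs) with a copula and a marginal structural model.

Two model-free lines of work are close to ours. The bounds of \citet{Mak81} and \citet{Ru82} describe the distribution of an individual treatment effect \citep{FP10,ZRi24}. They bound the size of a stratum, but not the effect on a second outcome within it. \citet{JLS23} and \citet{FPPS25} express general identified sets through conditional optimal transport and its dual. Their formulation encompasses the present problem, but leaves a transport problem between bivariate laws, with a discontinuous cost, to be solved. Our contribution is to solve it. We are not aware of earlier explicit sharp bounds for these estimands.

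\section{Motivating example and objective}\label{sec:motivating}

\citet{YDL24} studied the SW-CRT of \citet{Tang18}, in which eight cities began an HIV testing campaign at randomized times. The outcome $Y$ was testing uptake and the intermediate outcome $M$ was a social norms score. Write $(M_z,Y_z)$, $z=0,1$, for the potential values under two treatment histories. Their Theorem 1 identifies the effect on $Y$ among participants with $M_1-M_0\in\I$, given a known copula for $(M_1,M_0)$ and known slopes $\lambda_z$ in
\begin{equation}\label{eq:msm}
g\{E(Y_z\mid M_z=m,\ M_{1-z}=m')\}=\Delta_z(m)+\lambda_z m'.
\end{equation}
Their sensitivity analysis varies the slopes and the copula correlation, while the two functional forms stay fixed.

Our objective is to find exactly which values of the PCE are possible without these functional forms. Theorem~\ref{thm:main} answers this for every interval $\I$. Theorems~\ref{thm:assoc} and~\ref{thm:dissoc} give closed forms for associative and dissociative effects. Theorem~\ref{thm:slope} keeps the copula and relaxes only \eqref{eq:msm}; for a binary outcome, it contains the identification formula of \citet{YDL24} as a degenerate case.

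Section~\ref{sec:framework} sets out the framework and the copula-free bounds. Section~\ref{sec:sens} relates them to the sensitivity parameters of \citet{YDL24}. Section~\ref{sec:examples} gives three examples, and Section~\ref{sec:discussion} discusses what remains open. Proofs are in Supplementary Sections A--D.

\section{A partial identification framework for principal stratification with a longitudinal continuous intermediate variable}\label{sec:framework}

\subsection{Notation for SW-CRTs}

Cluster $j$ has covariates $\bm C_j$ and $N_j$ participants, and participant $i$ has covariates $\bm X_{ij}$. In period $t\le T$ we observe the cluster's treatment $Z_{jt}$, an intermediate outcome $M_{ijt}$ and an outcome $Y_{ijt}$. Overbars denote histories. We consider only treatment histories that have positive probability given $(\bm C_j,N_j)$. The \emph{record} of a participant under the history $\overline{\bm z}_t$ is
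\[
\{\bm C_j,\ N_j,\ \bm X_{ij},\ \overline{\bm M}_{ijt}(\overline{\bm z}_t),\ \overline{\bm Y}_{ijt}(\overline{\bm z}_t)\}.
\]

\subsection{Standard assumptions for SW-CRTs}

We keep the four design assumptions of \citet{YDL24}.

\begin{Assumption}[Cluster-level SUTVA]\label{a:1}
Potential outcomes in a cluster depend on the assignments only through that cluster's own sequence.
\end{Assumption}
\begin{Assumption}[Super-population sampling]
The complete data of the clusters are independent and identically distributed, with finite second moments. Participants are identically distributed given $(\bm C_j,N_j)$.
\end{Assumption}
\begin{Assumption}[Staggered randomization]
Given $(\bm C_j,N_j)$, the sequence of cluster $j$ is independent of its participants' covariates and potential outcomes.
\end{Assumption}
\begin{Assumption}[No anticipation]\label{a:4}
Potential outcomes in period $t$ depend only on the assignments up to period $t$.
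\end{Assumption}

These assumptions identify the law of the record under each history.

\subsection{Principal stratification}

Fix a period $t$ and two distinct histories $\overline{\bm z}_t$ and $\overline{\bm z}_t^*$. Let $(M_1,Y_1)$ and $(M_0,Y_0)$ be the corresponding period-$t$ potential values, and let $D=M_1-M_0$. For an interval $\I\ne\R$ with endpoints $-\infty\le a<b\le\infty$, the estimand is
\[
\mathrm{PCE}(\I)=E(Y_1-Y_0\mid S),\qquad S=\{D\in\I\}.
\]
Half-lines give \emph{associative} effects. We call the effect for a bounded interval \emph{dissociative}, the leading case being $\I=[-\delta,\delta]$. Short-term and long-term effects differ only in the choice of histories.

Let $H$ be the record up to the last period in which the two histories agree. By Assumption~\ref{a:4}, $H$ is the same under both. In a closed cohort, outcomes measured before rollout therefore act as covariates and restrict the joint law of $(M_1,M_0)$. We write $E_H$ and $P_H$ for conditioning on $H$, and set
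\[
F_z(x)=P_H(M_z\le x),\qquad \mu_z=E(Y_z\mid H,M_z),\qquad q_z=E(Y_z\mid H,M_1,M_0).
\]
The law of $(H,M_z,Y_z)$ is identified, but $q_z$ is not. The \emph{principal scores} are the probabilities, given $H$, that $D$ lies below, in and above $\I$. We denote them by $r_-$, $p$ and $r_+$, and write $r=(r_-,r_+)$. Dependence on $H$ is usually suppressed.

\subsection{Sharp bounds without a copula}

We use one regularity condition. It is needed only for sharpness.

\begin{Assumption}[No forced ties]\label{a:ties}
For each finite endpoint $e$ of $\I$, the laws of $M_1$ and $M_0+e$ given $H$ almost surely have no common atom.
\end{Assumption}

This holds when $M_z$ is continuous given $H$. It also holds for integer scores with half-integer endpoints.

The next assumption is optional, since one of its instances is vacuous. Recall that $Q\cx Q'$ (convex order) means that every convex function has a larger or equal mean under $Q'$ than under $Q$.

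\begin{Assumption}[Outcome envelope]\label{a:env}
For $z=0,1$, a law $Q_z=Q_z(\cdot\mid H,M_z)$ is specified such that, almost surely,
\[
\mathrm{law}(q_z\mid H,M_z)\ \cx\ Q_z\ \cx\ \mathrm{law}(Y_z\mid H,M_z).
\]
\end{Assumption}

Let $W_z$ be a \emph{proxy outcome} with law $Q_z$ given $(H,M_z)$. There are three main choices.
\begin{enumerate}
\item[(i)] $W_z=Y_z$. By Jensen's inequality, Assumption~\ref{a:env} then imposes nothing.
\item[(ii)] $W_z=\mu_z$. This is principal ignorability.
\item[(iii)] For a binary outcome with $0<\mu_z<1$, let $W_z$ take the two values $\logit^{-1}(\logit\mu_z\pm\log\Gamma)$ with mean $\mu_z$. The assumption then says that the odds of $q_z$ are within a factor $\Gamma$ of the odds of $\mu_z$, in the spirit of \citet{Tan06}.
\end{enumerate}

A law of all potential outcomes is \emph{admissible} if it satisfies Assumptions \ref{a:1}--\ref{a:4} and~\ref{a:env} and reproduces the law of the record under every history. The \emph{identified set} $\Theta$ consists of the values of $\mathrm{PCE}(\I)$ under admissible laws with $P(S)>0$. Sharpness always refers to this class; Section~\ref{sec:discussion} comments on dependence within clusters. One may also replace $H$ by a coarser variable such as $\bm C_j$, as in \citet{YDL24}. All results then hold with sharpness relative to the two laws of $(H,M_z,Y_z)$.

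Consider candidate scores $r_\pm(H)\ge0$ with $p=1-r_--r_+\ge0$, where $r_-=0$ if $a=-\infty$ and $r_+=0$ if $b=\infty$. Define
\[
K_a(x)=\{F_0(x-a)-F_1(x)-r_+\}^+,\qquad K_b(x)=\{F_1(x)-F_0(x-b)-r_-\}^+ .
\]
A \emph{step function} will mean $f(m)=f_0+\sum_{i=1}^n f_i\one\{m>x_i\}$ with $f_0\in\R$ and $f_i\ge0$ for $i\ge1$. We write $\int K\,df=\sum_{i\ge1} f_iK(x_i)$. For $\tau\in\R$ and step functions $f_a,f_b$, let
\begin{align*}
J(\tau,f_a,f_b)={}&E_H\{W_1-\tau+f_a(M_1)-f_b(M_1)\}^+ +E_H\{f_b(M_0+b)-f_a(M_0+a)-W_0\}^+\\
&-\int K_a\,df_a-\int K_b\,df_b .
\end{align*}
Terms attached to an infinite endpoint are omitted. Finally, put
\[
V(r)=E\Big[\inf_{\tau,f_a,f_b}\{\tau p+J(\tau,f_a,f_b)\}\Big],
\]
and let $V^-(r)$ be the same quantity with $-W_z$ in place of $W_z$.

\begin{Theorem}[Sharp bounds]\label{thm:main}
Suppose Assumptions \ref{a:1}--\ref{a:env} hold and $E(p)>0$. If $V(r)=-\infty$, no admissible law has scores $r$. Otherwise, every admissible law with scores $r$ satisfies
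\begin{equation}\label{eq:main}
-\frac{V^-(r)}{E(p)}\ \le\ \mathrm{PCE}(\I)\ \le\ \frac{V(r)}{E(p)},
\end{equation}
and every point of this interval is a limit of PCEs of admissible laws whose scores converge to $r$ in $L^1$. In particular, $\Theta$ and the union of these intervals over $r$ have the same closure.
\end{Theorem}

Supplementary Section B gives the proof. Its main step shows that the participants placed in the stratum need only satisfy two families of inequalities between distribution functions. The terms $K_a$ and $K_b$ express the requirement that all remaining participants can be paired \emph{outside} the stratum.

Separate bounds do not give sharp bounds on differences between strata. For these, let $a$ and $b$ be finite. Index the three strata below, in and above $\I$ by $k$, with events $S_k$, endpoints $a_k<b_k$ and scores $r_k$.

\begin{Proposition}[Contrasts]\label{prop:contrast}
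Suppose Assumptions \ref{a:1}--\ref{a:env} hold and $V(r)>-\infty$. For constants $c_k$, the upper bound on $\sum_k c_kE\{(Y_1-Y_0)\one_{S_k}\}$ that is sharp in the sense of Theorem~\ref{thm:main} is
\begin{align*}
E\inf\Big[\sum_k\tau_kr_k&+E_H\max_k\{c_kW_1-\tau_k+f_k(M_1)-h_k(M_1)\}\\
&+E_H\max_k\{h_k(M_0+b_k)-f_k(M_0+a_k)-c_kW_0\}\Big].
\end{align*}
The infimum is over real $\tau_k$ and step functions $f_k,h_k$, with $f_k=0$ if $a_k=-\infty$ and $h_k=0$ if $b_k=\infty$.
\end{Proposition}

\subsection{Closed forms}

We state upper bounds only. Lower bounds follow by changing the sign of the outcome, and negative associative effects by changing the sign of $M$.

First let $b=\infty$. Then $K_a(x)=K(x):=\{F_0(x-a)-F_1(x)\}^+$ does not involve the scores. Define
\begin{equation}\label{eq:G}
G(\tau)=\int_{\R}\inf_{x\in\R}\Big\{P_H(W_1-\tau>s,\ M_1>x)+P_H(W_0\le s,\ M_0+a\le x)-K(x)\Big\}\,ds .
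\end{equation}

\begin{Theorem}[Associative effects]\label{thm:assoc}
Suppose Assumptions \ref{a:1}--\ref{a:env} hold and $b=\infty$. Let $\Psi(\tau)=E\{G(\tau)\}$.
\begin{enumerate}
\item[(a)] The supremum of $E\{(Y_1-Y_0-\tau)\one_S\}$ over admissible laws is $\Psi(\tau)$.
\item[(b)] If $\Theta$ is nonempty, it is an interval and $\sup\Theta=\inf\{\tau:\Psi(\tau)\le0\}$.
\item[(c)] Suppose $E\sup_xK(x)<p_0<1-E\sup_x\{F_1(x)-F_0(x-a)\}^+$. The supremum of the PCE over admissible laws with $P(S)=p_0$ is $\min_\tau\{\tau+\Psi(\tau)/p_0\}$.
\item[(d)] For given scores, $V(r)=E[\inf_\tau\{\tau p+G(\tau)\}]$.
\end{enumerate}
\end{Theorem}

With $W_z=Y_z$, parts (a) and (b) use no cross-world assumption. With $W_z=\mu_z$, they give sharp bounds under principal ignorability and an unknown copula. With $W_z\equiv0$ and $\tau=\pm1$, part (a) reduces to the Makarov bounds on $P(S)$, which are the two limits in part (c).

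For a binary outcome the integral becomes a finite sum. For $i,k\in\{0,1,2\}$, put
\[
\psi_{ik}=E\inf_x\big\{P_H(Y_1\ge i,\ M_1>x)+P_H(Y_0<k,\ M_0+a\le x)-K(x)\big\}.
\]

\begin{Corollary}[Binary outcome]\label{cor:binary}
In Theorem~\ref{thm:assoc}, let $W_z=Y_z\in\{0,1\}$ and let $\Theta$ be nonempty. Then
\[
\sup\Theta=\begin{cases}
\psi_{11}/(\psi_{11}-\psi_{10}-\psi_{21})&\text{if }\psi_{11}>0,\\
\psi_{11}/(\psi_{01}+\psi_{12}-\psi_{11})&\text{if }\psi_{11}\le0<\psi_{01}+\psi_{12},\\
-1&\text{otherwise.}
\end{cases}
\]
The bound in part (c) is $\min\{\psi_{11},\ \psi_{10}+\psi_{21}+p_0,\ \psi_{01}+\psi_{12}-p_0\}/p_0$.
\end{Corollary}

Now let $a$ and $b$ be finite, and define
\begin{gather*}
\kappa_-=\sup_x\{F_1(x)-F_0(x-b)\},\qquad \kappa_+=\sup_x\{F_0(x-a)-F_1(x)\},\\
G_D(\tau)=\int_\R\inf_B\Big\{P_H(W_1-\tau>s,\ M_1\notin B)+P_H(W_0\le s,\ M_0\in B-[a,b])\Big\}\,ds .
\end{gather*}
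Here $B$ ranges over finite unions of possibly unbounded intervals $(x,x']$, including $\emptyset$ and $\R$. The inner infimum has the form familiar from \citet{Str65}.

\begin{Theorem}[Dissociative effects]\label{thm:dissoc}
Suppose Assumptions \ref{a:1}--\ref{a:env} hold and $a,b$ are finite.
\begin{enumerate}
\item[(a)] If $r_-\ge\kappa_-$ and $r_+\ge\kappa_+$ almost surely, then $V(r)=E[\inf_\tau\{\tau p+G_D(\tau)\}]$.
\item[(b)] If $\kappa_-+\kappa_+<1$ almost surely and $\Theta\neq\emptyset$, then $\sup\Theta=\inf\{\tau:E\,G_D(\tau)=0\}$.
\end{enumerate}
\end{Theorem}

Both conditions can be checked from the identified margins and the chosen scores. Suppose that $M_1$ and $M_0$ have the same normal law given $H$, with standard deviation $\sigma$, and that $\I=[-\delta,\delta]$. Then $\kappa_\pm=2\Phi\{\delta/(2\sigma)\}-1$, so (b) applies for $\delta\le1.34\,\sigma$. If the scores are those of a Gaussian copula with correlation $0.719$, the value calibrated by \citet{YDL24}, then (a) applies for $\delta\le\sigma/2$. Example~\ref{ex:noform} shows that the strict inequality in (b) is needed.

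\section{Sensitivity parameters and the marginal structural model}\label{sec:sens}

\subsection{A lower bound on the correlation}

\citet{YDL24} use the correlation between adjacent periods as a lower bound for the correlation of $M_1$ and $M_0$. Without a copula, this information can have no effect on the identified set.

\begin{Proposition}\label{prop:corr}
Suppose Assumptions \ref{a:1}--\ref{a:4} and~\ref{a:env} hold, $\mathrm{var}(M_0)>0$, and $F_1(x)=F_0(x-\gamma)$ for a constant $\gamma\notin\I$. For every $\rho^*<1$, adding the restriction $\mathrm{corr}(M_1,M_0)\ge\rho^*$ leaves $\Theta$ unchanged.
\end{Proposition}

Their mixed model for $M$ has this shift form. The proposition thus applies to both associative strata whenever the mean shift lies in the dissociative interval. This is our reason for using the scores, or the single number $p_0$, as sensitivity parameters.

\subsection{Bounded slopes under a known copula}

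We now fix the law of $(M_1,M_0)$ given $H$, with $P(S)>0$. Let the outcome be binary with $0<\mu_z<1$, and let $g:(0,1)\to\R$ be an increasing bijection. In place of \eqref{eq:msm} and Assumption~\ref{a:env}, we make the following assumption.

\begin{Assumption}[Bounded slopes]\label{a:slope}
For fixed $H$ and $M_z$, all difference quotients of $g(q_z)$ as a function of $M_{1-z}\in\R$ lie in a given finite interval $[\underline\lambda_z,\overline\lambda_z]$.
\end{Assumption}

Let $\pi_z$ be the law of $M_{1-z}$ given $(H,M_z)$. The stratum is the event $M_{1-z}\in \I_z$, where $\I_1=M_1-\I$ and $\I_0=M_0+\I$. For a function $T:\R\to\R$, define an intercept $\Delta_T$ as in \citet{Hea99}, and a stratum total $n_z(T)$, by
\begin{equation}\label{eq:intercept}
\int g^{-1}(\Delta_T+T)\,d\pi_z=\mu_z,\qquad n_z(T)=\int_{\I_z}g^{-1}(\Delta_T+T)\,d\pi_z .
\end{equation}
The formula of \citet{YDL24} is
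\[
\theta(\lambda_1,\lambda_0)=E\{n_1(m'\mapsto\lambda_1m')-n_0(m'\mapsto\lambda_0m')\}/P(S).
\]
Let $T^\wedge_{z,c}(m')$ and $T^\vee_{z,c}(m')$ be the minimum and the maximum of $\underline\lambda_z(m'-c)$ and $\overline\lambda_z(m'-c)$.

\begin{Theorem}[Extremal structural models]\label{thm:slope}
Under Assumptions \ref{a:1}--\ref{a:4} and~\ref{a:slope}, and the given law of $(M_1,M_0)$, the intercept in \eqref{eq:intercept} exists and is unique. The identified set is a closed interval.
\begin{enumerate}
\item[(a)] If $b=\infty$, it is $[\theta(\overline\lambda_1,\overline\lambda_0),\ \theta(\underline\lambda_1,\underline\lambda_0)]$. If $a=-\infty$, the two endpoints are interchanged.
\item[(b)] If $a$ and $b$ are finite, it is $[E(\underline n_1-\overline n_0),\ E(\overline n_1-\underline n_0)]/P(S)$, where
\[
\overline n_z=\max_c n_z(T^\wedge_{z,c}),\qquad \underline n_z=\min_c n_z(T^\vee_{z,c}),
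\]
and $c$ ranges over the closure of $\I_z$.
\end{enumerate}
\end{Theorem}

When $\underline\lambda_z=\overline\lambda_z$, the interval is the single point $\theta(\lambda_1,\lambda_0)$. Part (a) shows that varying the linear slopes already gives the sharp associative bounds over the whole nonparametric class. Part (b) shows that the extremal models for a dissociative effect change slope within the stratum.

\section{Analysis of three examples}\label{sec:examples}

In all three examples $H$ is constant.

\begin{Example}[Improvement on trimming]
Let $M_0$ be uniform on $(0,1)$ and $M_1$ uniform on $(\gamma,1+\gamma)$, with $0<\gamma<1$. Let $Y_z$ be Bernoulli$(1/2)$ and independent of $M_z$. Take $\I=(0,\infty)$ and $W_z=Y_z$. The functions minimized in $\psi_{ik}$ are piecewise linear with knots at $0,\gamma,1,1+\gamma$. Evaluating them there gives $\psi_{11}=(1-\gamma)/2$ and $\psi_{10}=\psi_{21}=-\gamma/2$. By Corollary~\ref{cor:binary} and symmetry, the sharp bounds are $\pm(1-\gamma)/(1+\gamma)$.

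At $\gamma=1/2$ the sharp bounds are $\pm1/3$. The Makarov bound gives only $P(S)\ge1/2$, and trimming each arm to this fraction gives $\pm1$.
\end{Example}

\begin{Example}[No general closed form for dissociative effects]\label{ex:noform}
Let $M_1$ and $M_0$ be uniform on $[0,1]\cup[10,11]$, and let $\I=[-2,2]$. Then $\kappa_-+\kappa_+=1$. Fix $k>0$. Let $Y_1$ equal $2+k$ or $0$ according as $M_1$ is in the lower or upper block, and let $Y_0$ equal $2$ or $1$ according as $M_0$ is in the lower or upper block.

The stratum is the event that both intermediate values lie in the same block. Equal margins force its two parts to have a common probability, which can be any $c\in[0,1/2]$. Hence $\Theta=\{(k-1)/2\}$. The formula in Theorem~\ref{thm:dissoc}(b) would instead give $k$, since $G_D(\tau)=\{(k-\tau)^++(-1-\tau)^+\}/2$.

Moreover, $\sup E\{(Y_1-Y_0)\one_S\}=(k-1)^+/2$. Consider any formula $\int\phi(s)\,ds$ in which, as in \eqref{eq:G}, $\phi(s)$ is determined by the laws of $(M_1,\one\{Y_1>s\})$ and $(M_0,\one\{Y_0\le s\})$. For $s<2$, $\phi(s)$ does not depend on $k$. On $[2,2+k)$ it equals a constant free of $k$. Beyond $2+k$ it is constant and so must vanish. The formula is therefore affine in $k$, whereas $(k-1)^+/2$ is not. Theorem~\ref{thm:assoc}(a) thus has no analogue for all dissociative problems.
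\end{Example}

\begin{Example}[Sensitivity hidden by linearity]
Let $(M_1,M_0)$ be standard bivariate normal with correlation $|\rho|<1$. Let $Y_z$ be Bernoulli$(1/2)$ and independent of $M_z$, let $g=\logit$, and let $\I=[-\delta,\delta]$. Model \eqref{eq:msm} gives $q_z=\logit^{-1}\{\lambda_z(M_{1-z}-\rho M_z)\}$. Changing the signs of both intermediate values preserves $S$ and turns $q_z$ into $1-q_z$. Hence $\theta(\lambda_1,\lambda_0)=0$ for all slopes and all $\rho$.

Now allow slopes in $[-\Lambda,\Lambda]$, and take $T(m')=-\Lambda|m'-M_z|$. For every $\Lambda>0$ this function is larger on $\I_z$ than off it, so the upper bound in Theorem~\ref{thm:slope} is positive. As $\Lambda\to\infty$, $\Delta_T/\Lambda$ tends to the conditional median $R$ of $|D|$ given $M_z$. Thus $g^{-1}(\Delta_T+T)\to\one\{|D|<R\}$ almost surely. If $\delta\le0.67\sqrt{1-\rho^2}$, then $P(S\mid M_z)<1/2$ and so $R>\delta$. Using $T$ in one arm and $-T$ in the other shows that the sharp interval tends to $[-1,1]$.

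\citet{YDL24} found that their dissociative estimate changed little with the slopes. This example shows that such stability can come from the linear form alone.
\end{Example}

\section{Discussion}\label{sec:discussion}

We have determined the sharp bounds on associative and dissociative effects when neither a copula nor a structural model is assumed. Without outcome restrictions the bounds can be wide, and the formulas show how much they narrow when the stratum probabilities or the departure from principal ignorability are specified. Nothing in the proofs requires more than two arms, so the results also apply to parallel-arm trials.

Three limitations remain. First, sharpness is relative to the law of a participant's longitudinal record. Our constructions make participants independent given $(\bm C_j,N_j)$. They reproduce the law of the whole cluster when the observed participants have this property, as they do in a random-intercept model once the cluster intercept is included in $\bm C_j$. Under other forms of dependence the bounds remain valid, but we do not claim that the joint law of the cluster cannot narrow them. Second, outside the conditions of Theorem~\ref{thm:dissoc}, the dissociative bound still requires the optimization in Theorem~\ref{thm:main}. Third, we have treated identification only and have not reanalyzed the trial. The bounds are functionals of the observed-data law, so they can be evaluated at posterior draws from a fitted model. Frequentist inference with few clusters is left open.

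\appendix
\section*{Supplementary Section A: Reduction to couplings}

A \emph{coupling} is a law of $(H,M_1,W_1,M_0,W_0)$ with the prescribed margins for $(H,M_1,W_1)$ and $(H,M_0,W_0)$.

\begin{Lemma}\label{lem:design}
Every law of $(H,M_1,Y_1,M_0,Y_0)$ with the identified margins for $(H,M_z,Y_z)$, $z=0,1$, extends to a law of all potential outcomes that satisfies Assumptions \ref{a:1}--\ref{a:4} and reproduces the law of every record.
\end{Lemma}

\begin{proof}
Draw $(H,M_1,Y_1,M_0,Y_0)$ from the given law. For each of the two histories, draw the rest of the record up to period $t$ from its identified law given $(H,M_z,Y_z)$. The two records overlap only in $H$, so they are consistent.

Next take the histories that are not initial segments of these two, in order of length. For each, draw the variables of its last period from their identified law given the record of the preceding periods. By induction every record has the correct law, and no anticipation holds by construction. Finally, given $(\bm C_j,N_j)$, draw the participants independently in this way, and draw the treatment sequence independently of them.
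\end{proof}

\begin{Lemma}\label{lem:proxy}
Admissible laws and couplings generate the same set of laws of $(H,M_1,M_0,q_1,q_0)$, where for a coupling $q_z$ means $E(W_z\mid H,M_1,M_0)$.
\end{Lemma}

\begin{proof}
We use the measurable form of Strassen's theorem \citep[Theorem 1.3]{LV17}. If two probability kernels on $\R$ with finite means are pointwise in convex order, then some kernel gives a pair $(X,X')$ with these margins and $E(X'\mid X)=X$.

Given an admissible law, use this result to draw $W_z$ from $(H,M_z,q_z)$ and independent noise. Then $W_z$ has law $Q_z$ given $(H,M_z)$, and $E(W_z\mid H,M_1,M_0)=q_z$.

Conversely, given a coupling, draw $Y_z$ in the same way from $(H,M_z,W_z)$. Then $(H,M_z,Y_z)$ has the identified law, and $Y_z$ and $W_z$ have the same mean given $(H,M_1,M_0)$. Conditional Jensen's inequality gives Assumption~\ref{a:env}. Lemma~\ref{lem:design} completes the construction.
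\end{proof}

The scores and $E\{(Y_1-Y_0)\one_S\}$ depend only on the law in Lemma~\ref{lem:proxy}, so we may work with couplings. To handle the endpoints, define a \emph{labelled coupling} to be a coupling with a further variable $L\in\{-,\circ,+\}$ such that
\[
D\le a\ \text{ if }L=-,\qquad a\le D\le b\ \text{ if }L=\circ,\qquad D\ge b\ \text{ if }L=+ .
\]
Its scores are the probabilities of the labels given $H$. Every coupling becomes labelled by taking $L$ to be the true stratum.

\begin{Lemma}\label{lem:ties}
Under Assumption~\ref{a:ties}, each labelled coupling can be modified, without changing the law of $(H,M_z,W_z,L)$ for either $z$, so that $L$ differs from the true stratum with arbitrarily small probability. Hence its scores (in $L^1$) and its totals $E[(W_1-W_0)\one\{L=k\}]$ are simultaneous limits of the corresponding quantities under admissible laws.
\end{Lemma}

\begin{proof}
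The label can differ from the stratum only on the at most four events $\{D=e,\ L=k\}$, where $e$ is a finite endpoint. Condition on $H$ and on one such event. An atom of $M_1$ would now be a common atom of $M_1$ and $M_0+e$, so $M_1$ is atomless. Write $M_1=\chi(U)$, where $U$ is uniform on $(0,1)$ and the quantile function $\chi$ is strictly increasing.

Let $U'=U+1/n$ modulo $1$ if stratum $k$ lies to the right of $e$, and $U'=U-1/n$ modulo $1$ otherwise. Replace $(M_1,W_1)$ by a draw from its conditional law at rank $U'$. Since $U'$ is uniform, the stated laws are unchanged. The new difference is $e+\chi(U')-\chi(U)$. At each continuity point $U$ of $\chi$, and so almost surely, this lies in the interior of stratum $k$ for all large $n$.

The probability of a wrong label therefore tends to zero. The last assertion follows from integrability of $W_z$ and Lemma~\ref{lem:proxy}.
\end{proof}

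\section*{Supplementary Section B: Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:contrast}}

\emph{Weights} are functions $w_z=w_z(H,M_z,W_z)\in[0,1]$. Put $A_z(x)=E_H[w_z\one\{M_z\le x\}]$.

\begin{Lemma}\label{lem:weights}
There is a labelled coupling with scores $r$ and $P(L=\circ\mid H,M_z,W_z)=w_z$, $z=0,1$, if and only if, almost surely and for all $x$,
\begin{align}
E_Hw_1=E_Hw_0&=p,\label{eq:c1}\\
A_0(x-a)-A_1(x)&\ge K_a(x),\label{eq:c2}\\
A_1(x)-A_0(x-b)&\ge K_b(x).\label{eq:c3}
\end{align}
The inequality attached to an infinite endpoint is omitted.
\end{Lemma}

\begin{proof}
Condition on $H$ and put $\bar A_z=F_z-A_z$. Inequalities \eqref{eq:c2}--\eqref{eq:c3} are equivalent to
\begin{gather}
A_0(x-b)\le A_1(x)\le A_0(x-a),\label{eq:in}\\
\bar A_0(x-a)-\bar A_1(x)\le r_+,\qquad \bar A_1(x)-\bar A_0(x-b)\le r_- .\label{eq:out}
\end{gather}

\emph{Necessity.} Equation \eqref{eq:c1} is clear. On $\{L=\circ\}$ we have $M_0+a\le M_1\le M_0+b$, which gives \eqref{eq:in}. Also,
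\[
\bar A_0(x-a)-\bar A_1(x)\le P_H(L\ne\circ,\ M_0+a\le x<M_1)\le r_+,
\]
because $D>a$ excludes the label $-$. The other half of \eqref{eq:out} is symmetric.

\emph{Sufficiency.} For a subdistribution function $A$, write $A^{-1}(u)=\inf\{x:A(x)\ge u\}$. Define $(M_1,M_0)$ on three intervals of $u$, each carrying Lebesgue measure:
\[
\begin{array}{llll}
L=\circ: & M_1=A_1^{-1}(u), & M_0=A_0^{-1}(u), & 0<u<p;\\[2pt]
L=-: & M_1=\bar A_1^{-1}(u), & M_0=\bar A_0^{-1}(u+r_+), & 0<u<r_-;\\[2pt]
L=+: & M_1=\bar A_1^{-1}(u+r_-), & M_0=\bar A_0^{-1}(u), & 0<u<r_+.
\end{array}
\]
The last two rows form a cyclic shift of quantiles, the device that also attains the Makarov bounds. Together they use each of $\bar A_1$ and $\bar A_0$ exactly once.

In the first row, \eqref{eq:in} gives $A_1(M_0+b)\ge u$ and $A_0(M_1-a)\ge u$. Hence $a\le D\le b$. In the second row, \eqref{eq:out} gives $\bar A_1(M_0+a)\ge\bar A_0(M_0)-r_+\ge u$. Hence $D\le a$. In the third row, \eqref{eq:out} gives $\bar A_0(M_1-b)\ge\bar A_1(M_1)-r_-\ge u$. Hence $D\ge b$.

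Finally, draw $W_z$ from its law given $(H,M_z)$, reweighted by $w_z$ in the first row and by $1-w_z$ in the other two. This gives the required margins and weights. Conditional quantile functions are jointly measurable, so the construction is measurable in $H$.
\end{proof}

The next lemma is a standard Lagrangian duality statement.

\begin{Lemma}\label{lem:dual}
Let $w_z(H,M_z,W_z)$ range over measurable maps into a fixed compact convex polytope. For $i=0,1,2,\dots$, let
\[
\ell_i(w)=E_H(c_{i1}\cdot w_1+c_{i0}\cdot w_0)-k_i(H),
\]
where the $c_{iz}(H,M_z,W_z)$ and $k_i(H)$ are integrable. Then
\[
\max\{E\ell_0(w):\ell_i(w)\ge0\text{ a.s. for all }i\ge1\}=E\Big[\inf_\xi\max_w\Big\{\ell_0(w)+\sum_{i\ge1}\xi_i\ell_i(w)\Big\}\Big].
\]
Here $\xi$ ranges over finitely supported nonnegative sequences, the inner maximum is taken pointwise inside $E_H$, and $\max\emptyset=-\infty$.
\end{Lemma}

\begin{proof}
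We use the minimax theorem of \citet{Fan53}: $\max_w\inf_\xi=\inf_\xi\max_w$ for a function that is concave and upper semicontinuous in $w$ on a compact convex set, and convex in $\xi$ on a convex set. The maps $w$ form a weak$^*$ compact convex subset of a product of $L^\infty$ spaces. Let $\xi(H)$ range over measurable maps taking finitely many values. The function $E\{\ell_0(w)+\sum_i\xi_i(H)\ell_i(w)\}$ is affine in each argument and weak$^*$ continuous in $w$, so the theorem applies.

Its infimum over $\xi(H)$ is $E\ell_0(w)$ if $w$ satisfies the constraints, and $-\infty$ otherwise. Its maximum over $w$ is $E\,j\{H,\xi(H)\}$, where $j$ is the inner maximum in the statement. Since $j$ is continuous in each finite set of coordinates of $\xi$, rational sequences suffice for $\inf_\xi j$. Enumerate them, and let $\xi_n(H)$ be the best of the first $n$. Monotone convergence gives $E\,j\{H,\xi_n(H)\}\downarrow E\inf_\xi j(H,\xi)$.
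\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We maximize $E(w_1W_1-w_0W_0)$ subject to \eqref{eq:c1}--\eqref{eq:c3}. By right continuity, rational $x$ suffice in the constraints, and rational jump points suffice in the infimum defining $V(r)$. Given $E_Hw_1=E_Hw_0$, the two inequalities read
\begin{align*}
E_H[w_1\one\{M_1>x\}-w_0\one\{M_0+a>x\}]&\ge K_a(x),\\
E_H[w_0\one\{M_0+b>x\}-w_1\one\{M_1>x\}]&\ge K_b(x).
\end{align*}
Take their multipliers as the jumps of $f_a$ and $f_b$. Take the multiplier of $E_Hw_1=E_Hw_0$ as the constant term of $f_a-f_b$, and let $\tau$ multiply $p-E_Hw_1=0$. The Lagrangian, maximized pointwise over $w_z\in[0,1]$, is then $\tau p+J(\tau,f_a,f_b)$.

By Lemma~\ref{lem:dual}, the maximum is $V(r)$, and it is $-\infty$ exactly when no weights are feasible. Likewise the minimum is $-V^-(r)$. The feasible weights form a convex set, so every value in between is attained.

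By Lemmas \ref{lem:proxy} and~\ref{lem:weights}, an admissible law with scores $r$ yields feasible weights whose objective is $E(p)\,\mathrm{PCE}(\I)$. This proves \eqref{eq:main}. Conversely, feasible weights yield a labelled coupling by Lemma~\ref{lem:weights}, and Lemma~\ref{lem:ties} approximates it by admissible laws.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contrast}]
Let $w_z^k=P(L=k\mid H,M_z,W_z)$, so that $(w_z^k)_k$ lies in the simplex. For each $k$, these weights have conditional mass $r_k$ in both arms and satisfy \eqref{eq:in} with endpoints $a_k,b_k$. Conversely, such weights come from a labelled coupling: apply the first row of the construction in Lemma~\ref{lem:weights} separately for each $k$.

Apply Lemma~\ref{lem:dual} with multipliers $(\tau_k,f_k,h_k)$ for stratum $k$, as in the preceding proof. The pointwise maximum over the simplex is the maximum over $k$ in the statement. Lemmas \ref{lem:proxy} and~\ref{lem:ties} give validity and sharpness.
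\end{proof}

\section*{Supplementary Section C: Proofs of the closed forms}

The following lemma replaces the optimization over functions by a separate optimization at each level $s$. The argument is related to the greedy algorithm of \citet{Edm70}, and Step 2 is the monotonicity argument of \citet{Top78}.

\begin{Lemma}\label{lem:level}
Fix $H$ and $\tau$. In case (A), $b=\infty$, we have $\inf_{f_a}J=G(\tau)$. In case (D), $a,b$ finite and $K_a=K_b=0$, we have $\inf_{f_a,f_b}J=G_D(\tau)$.
\end{Lemma}

\begin{proof}
Drop $H$ from the notation and put $U=W_1-\tau$. In case (A), let $\mathcal B$ consist of the sets $B=(-\infty,x]$ with $x\in[-\infty,\infty]$. Put $N(B)=(-\infty,x-a]$ and $K(B)=K(x)$, where $K(\pm\infty)=0$. In case (D), let $\mathcal B$ be the class in the definition of $G_D$, and put $N(B)=B-[a,b]$ and $K(B)=0$. Define
\[
\phi(s,B)=P(U>s,\ M_1\notin B)+P\{W_0\le s,\ M_0\in N(B)\}-K(B).
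\]
In both cases we must show that $\inf J=\int\inf_B\phi(s,B)\,ds$.

The integral converges absolutely. Taking $B=\emptyset$ and $B=\R$ bounds the integrand above by $\min\{P(U>s),P(W_0\le s)\}$. Since $K(x)\le\min\{F_0(x-a),1-F_1(x)\}$, it is bounded below by $-\min\{P(W_0>s),P(U\le s)\}$.

\emph{Step 1: lower bound on $J$.} Let $u=f_b-f_a$ and $v(m)=f_b(m+b)-f_a(m+a)$, with $f_b=0$ in case (A). The set $B_s=\{u>s\}$ belongs to $\mathcal B$. Monotonicity of $f_a$ and $f_b$ gives $\{v>s\}\supseteq N(B_s)$. In case (A), $\int K\,df_a=\int K(B_s)\,ds$. Applying the identity $(y-y')^+=\int\one\{y'\le s<y\}\,ds$ to the first two terms of $J$ gives
\[
J\ge\int\phi(s,B_s)\,ds\ge\int\inf_B\phi(s,B)\,ds .
\]

\emph{Step 2: minimizers are nested.} Let $\mathcal B_n$ consist of the members of $\mathcal B$ whose finite endpoints are among the first $n$ rationals. It is finite and closed under unions and intersections. We have
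\[
\phi(s,B\cup B')+\phi(s,B\cap B')\le\phi(s,B)+\phi(s,B').
\]
In case (A) this is trivial because $\mathcal B$ is a chain. In case (D) it follows from $N(B\cup B')=N(B)\cup N(B')$ and $N(B\cap B')\subseteq N(B)\cap N(B')$. Hence $\phi(s,\cdot)$ has a smallest minimizer $B_s$ in $\mathcal B_n$. For $s<s'$, the difference
\[
\phi(s',B)-\phi(s,B)=-P(s<U\le s',\ M_1\notin B)+P\{s<W_0\le s',\ M_0\in N(B)\}
\]
is nondecreasing in $B$. Therefore
\begin{align*}
\phi(s',B_{s'})-\phi(s',B_s\cap B_{s'})&\ge\phi(s,B_{s'})-\phi(s,B_s\cap B_{s'})\\
&\ge\phi(s,B_s\cup B_{s'})-\phi(s,B_s)\ \ge\ 0 .
\end{align*}
So $B_s\cap B_{s'}$ is also a minimizer at level $s'$, and thus $B_{s'}\subseteq B_s$.

\emph{Step 3: upper bound on $\inf J$.} By Lemma~\ref{lem:dual} with $H$ constant, $\inf J$ is the maximum of $E(w_1U-w_0W_0)$ over weights that satisfy $Ew_1=Ew_0$ and \eqref{eq:c2}--\eqref{eq:c3}. For such weights and every $B\in\mathcal B$,
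\begin{equation}\label{eq:hall}
E[w_1\one\{M_1\in B\}]\le E[w_0\one\{M_0\in N(B)\}]-K(B).
\end{equation}
In case (A) this is \eqref{eq:c2}. In case (D) it follows from the first row of the construction in Lemma~\ref{lem:weights}.

Fix $R>0$. Keep the sets $B_s$ of Step 2 for $-R\le s<R$, and redefine $B_s=\R$ for $s<-R$ and $B_s=\emptyset$ for $s\ge R$. Put
\[
u(m)=-R+\int_{-R}^R\one\{m\in B_s\}\,ds,\qquad v(m)=-R+\int_{-R}^R\one\{m\in N(B_s)\}\,ds .
\]
By nesting, $\{u>s\}=B_s$ and $\{v>s\}=N(B_s)$ for all but finitely many $s$. Integrate \eqref{eq:hall} over $[-R,R)$ and use $Ew_1=Ew_0$. This gives
\begin{align*}
E(w_1U-w_0W_0)&\le E\{U-u(M_1)\}^++E\{v(M_0)-W_0\}^+-\int K(B_s)\,ds\\
&=\int_{-R}^R\min_{B\in\mathcal B_n}\phi(s,B)\,ds+E(U-R)^++E(-R-W_0)^+ .
\end{align*}
As $n\to\infty$, the minimum decreases to $\inf_{\mathcal B}\phi(s,\cdot)$, because $\phi$ is right continuous in the endpoints of $B$. Let $n\to\infty$ and then $R\to\infty$.
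\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:assoc}]
Part (d) is immediate from Lemma~\ref{lem:level}.

(a) Constraint \eqref{eq:c2} does not involve the scores, and any weights with $E_Hw_1=E_Hw_0$ satisfy \eqref{eq:c1} with $r_-=1-E_Hw_1$. By Lemmas \ref{lem:proxy}--\ref{lem:weights}, the supremum is therefore the maximum of $E\{w_1(W_1-\tau)-w_0W_0\}$ subject to $E_Hw_1=E_Hw_0$ and \eqref{eq:c2}. This equals $E\inf_{f_a}J$ by Lemma~\ref{lem:dual}, and hence $\Psi(\tau)$ by Lemma~\ref{lem:level}.

(b) Couplings form a convex set, and the PCE is continuous along mixtures of couplings with $P(S)>0$. So $\Theta$ is an interval. By (a), $\Psi(\tau)\le0$ if and only if every member of $\Theta$ is at most $\tau$.

(c) Part (a) with $W_z\equiv0$ and $\tau=\pm1$ shows that the two stated limits are the infimum and supremum of $P(S)$. Let $\nu(p')$ be the supremum of $E\{(Y_1-Y_0)\one_S\}$ subject to $P(S)=p'$. This function is bounded and concave on the interval of attainable $p'$, and $\Psi(\tau)=\sup_{p'}\{\nu(p')-\tau p'\}$. Thus $\nu(p_0)\le\tau p_0+\Psi(\tau)$ for all $\tau$. Equality holds when $\tau$ is a supergradient of $\nu$ at the interior point $p_0$.
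\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:binary}]
The expected integrand in \eqref{eq:G} equals $\psi_{ik}$, where $i=0,1,2$ according as $s+\tau$ lies in $(-\infty,0)$, $[0,1)$ or $[1,\infty)$, and $k$ is determined in the same way by $s$. Also $\psi_{00}=\psi_{22}=0$. Hence $\Psi$ is continuous and piecewise linear with knots at $-1,0,1$, and
\[
\Psi(-1)=\psi_{01}+\psi_{12},\qquad\Psi(0)=\psi_{11},\qquad\Psi(1)=\psi_{10}+\psi_{21}.
\]
Theorem~\ref{thm:assoc}(a) shows that $\Psi$ is nonincreasing with $\Psi(1)\le0\le\Psi(-1)$. Linear interpolation in part (b), together with $\Theta\subseteq[-1,1]$, gives the first formula. The minimum in part (c) is attained at a knot, which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dissoc}]
The conditions in (a) say that $K_a=K_b=0$, so Lemma~\ref{lem:level} applies.

For (b), Lemmas \ref{lem:dual} and~\ref{lem:level} show that $E\,G_D(\tau)\ge0$ is the maximum of $E\{w_1(W_1-\tau)-w_0W_0\}$ subject to $E_Hw_1=E_Hw_0$ and \eqref{eq:in}. Every admissible law gives such weights. So $E\,G_D(\tau)=0$ implies $\sup\Theta\le\tau$.

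Suppose instead that $E\,G_D(\tau)>0$, and take maximizing weights. Multiply them by $1-\kappa_--\kappa_+$ at those $H$ where the conditional objective is positive, and by zero elsewhere. The objective stays positive, \eqref{eq:in} still holds, and the new conditional mass $p$ is at most $1-\kappa_--\kappa_+$. Set $r_-=\kappa_-$ and $r_+=1-\kappa_--p\ge\kappa_+$. Then $K_a=K_b=0$, so \eqref{eq:c1}--\eqref{eq:c3} hold. Lemmas \ref{lem:weights} and~\ref{lem:ties} give an admissible law with $E\{(Y_1-Y_0-\tau)\one_S\}>0$. Hence $\sup\Theta>\tau$.
\end{proof}

\section*{Supplementary Section D: Proofs for Section~\ref{sec:sens}}

\begin{proof}[Proof of Proposition~\ref{prop:corr}]
There is a coupling with $M_1=M_0+\gamma$. It has correlation $1$ and $P(S)=0$. Mix it, with weight $1-\epsilon$, with any coupling that has $P(S)>0$. The mixture has the same PCE as the latter coupling. The margins are fixed, so its correlation is at least $1-2\epsilon$. Take $0<\epsilon\le\min\{1,(1-\rho^*)/2\}$ and apply Lemma~\ref{lem:proxy}.
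\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
The first integral in \eqref{eq:intercept} is continuous and strictly increasing in the intercept, with limits $0$ and $1$. So $\Delta_T$ exists and is unique.

Fix $z$, $H$ and $M_z$. Let $\varphi=g(q_z)$, viewed as a function of $M_{1-z}$, so that $\int g^{-1}(\varphi)\,d\pi_z=\mu_z$. We first prove a comparison. Suppose that, for some constant $d$,
\begin{equation}\label{eq:cross}
d+T\ge\varphi\ \text{ on }\I_z,\qquad d+T\le\varphi\ \text{ off }\I_z .
\end{equation}
Then $n_z(T)\ge\int_{\I_z}g^{-1}(\varphi)\,d\pi_z$. Indeed, if $\Delta_T\ge d$, then $\Delta_T+T\ge\varphi$ on $\I_z$. If $\Delta_T<d$, then $\Delta_T+T\le\varphi$ off $\I_z$, and the claim follows because both total integrals equal $\mu_z$. Reversing \eqref{eq:cross} reverses the conclusion.

Suppose $\I_z$ is a half-line, and consider lines that agree with $\varphi$ at its finite endpoint. For a right half-line, slope $\overline\lambda_z$ gives \eqref{eq:cross} and slope $\underline\lambda_z$ gives its reverse. For a left half-line the roles are exchanged. When $b=\infty$, $\I_1$ is a left half-line and $\I_0$ is a right half-line; when $a=-\infty$ the opposite holds. This gives the bounds in (a).

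Suppose $\I_z$ has finite endpoints $\alpha<\beta$. As $c$ runs over $[\alpha,\beta]$, the increment
\[
T^\wedge_{z,c}(\beta)-T^\wedge_{z,c}(\alpha)=\overline\lambda_z(c-\alpha)+\underline\lambda_z(\beta-c)
\]
takes every value in $[\underline\lambda_z(\beta-\alpha),\overline\lambda_z(\beta-\alpha)]$. We can therefore choose $c$ and $d$ so that $d+T^\wedge_{z,c}$ agrees with $\varphi$ at $\alpha$ and $\beta$. To the left of $c$, this function is the line of slope $\overline\lambda_z$ through $(\alpha,\varphi(\alpha))$. To the right of $c$, it is the line of slope $\underline\lambda_z$ through $(\beta,\varphi(\beta))$. Assumption~\ref{a:slope} now gives \eqref{eq:cross}. The same argument with $T^\vee_{z,c}$ gives the reverse. This proves the bounds in (b).

It remains to show that every value is attained. By dominated convergence and strict monotonicity in the intercept, $n_z(T^\wedge_{z,c})$ and $n_z(T^\vee_{z,c})$ are continuous in $c$. They are also measurable in $(H,M_z)$, so the optimal $c$ can be chosen measurably. In each arm, take a convex combination $T$ of the maximizing and minimizing functions. It obeys the slope bounds. Given $(H,M_1,M_0)$, draw $Y_z$ as a Bernoulli variable with mean $g^{-1}\{\Delta_T+T(M_{1-z})\}$. By \eqref{eq:intercept}, this reproduces the law of $(H,M_z,Y_z)$, and Lemma~\ref{lem:design} extends it to all potential outcomes. The PCE is continuous in the coefficients of the two convex combinations, so it takes both endpoints and every value between them.
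\end{proof}

\end{document}
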